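# ACCIDENTAL DEGENERACY AND THE HARMONIC OSCILLATOR

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that, in dimension at least two, the multiplicities of the eigenvalues characterize the isotropic harmonic oscillator among its perturbations by classical symbols of subquadratic growth, up to a translation and an additive constant. No symmetry is assumed, and every non-affine perturbation even makes the number of distinct eigenvalues grow superlinearly.

## 1. INTRODUCTION

Consider the isotropic harmonic oscillator

$$H_0=\tfrac12(-\Delta+|x|^2)$$

on $L^2(\mathbf R^n)$. Its eigenvalues are $\lambda_k=k+\frac n2$, $k=0,1,2,\dots$. The Bargmann transform identifies the eigenspace $E_k$ with the homogeneous polynomials of degree $k$ in the Fock space, so that

$$\dim E_k=\binom{k+n-1}{n-1}. \tag{1}$$

This is more than rotational symmetry explains, and is traditionally called accidental degeneracy. For a smooth real function $W=o(|x|^2)$, the operator

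$$H=H_0+W$$

still has discrete spectrum. We denote by $\mathcal N(\lambda)$ the number of its *distinct* eigenvalues not exceeding $\lambda$.

Whether such degeneracy can survive a perturbation has been studied mostly on spheres. Yau [14] asked if a metric on $\mathbf S^2$ with multiplicities $1,3,5,\dots$ must be round. Engman [5] proved this for surfaces of revolution, and Zelditch [15] [16] showed that any such metric is Zoll. For potentials on spheres, the splitting of eigenvalues is described by the band invariants of Weinstein [12] and Colin de Verdière [2]. The first invariant vanishes for odd potentials, whose narrower clusters were analysed by Guillemin [6] and Widom [13].

On $\mathbf R^n$, the corresponding question is a quantum version of Bertrand's problem [1] about closed orbits, with the assumption of a central force removed. Guillemin, Uribe and Wang [7] computed band invariants for the semiclassical oscillator. Datchev, Hezari and Ventura [3] proved that for $n\ge2$ the oscillator is determined by its semiclassical spectrum. Both works use the eigenvalues for a whole range of Planck's constant. For a single operator, refined Weyl laws are known for certain homogeneous perturbations [4], while for $n=1$ McKean and Trubowitz [8] found an infinite-dimensional family of Schwartz functions $W$ that leave the spectrum unchanged. We know of no result in the literature deciding whether the numbers (1) characterize $H_0$ for $n\ge2$.

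Here we answer this question for the following class of potentials. Let $S^m$ consist of the smooth real functions with $|\partial^\nu W|\le C_\nu\langle x\rangle^{m-|\nu|}$ for all $\nu$. We write $W\in\mathcal A$ if $W$ is smooth and real and

$$W\sim W_0+W_1+W_2+\dots \tag{2}$$

Here $W_j\in C^\infty(\mathbf R^n\setminus\{0\})$ is positively homogeneous of real degree $m_j$, with $2>m_0>m_1>\dots\to-\infty$, and (2) means that $W-\sum_{j<N}W_j$ obeys the estimates of $S^{m_N}$ on $|x|\ge1$ for every $N$. In particular, $\mathcal A$ contains all real Schwartz functions.

**Theorem 1.** *Let $n\ge2$, and let $W$ belong to $\mathcal A$, or to $S^m$ with $m<-1$. If $W$ is not an affine function, then*

$$\lim_{\lambda\to\infty}\mathcal N(\lambda)/\lambda=\infty. \tag{3}$$

*In particular, the successive eigenvalues of $H$ have the multiplicities* (1) *if and only if $\frac12|x|^2+W(x)=\frac12|x-a|^2+c$ for some $a\in\mathbf R^n$, $c\in\mathbf R$.*

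The second assertion follows from the first. Indeed, $H\ge\frac12H_0-C$, so $H$ has $O(\lambda^n)$ eigenvalues below $\lambda$ counting multiplicity, and (1) then forces $\mathcal N(\lambda)=O(\lambda)$.

The main difficulty is that an odd term of degree $\alpha$ in (2) affects the spectrum only at second order. There it could be compensated by an arbitrary even term of degree $2\alpha-2$, as really happens for isochronous potentials on the line. We separate the two contributions by their singularities at the orbits passing through the origin. Once all terms of degree $\ge-1$ are eliminated, a topological argument shows that the second order effect of the rest cannot vanish.

Section 2 contains the necessary Weyl calculus, and Section 3 derives two classical conditions from the failure of (3). These are solved in Section 4. Section 5 treats short-range potentials and completes the proof, and Section 6 comments on the hypotheses. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $D=-i\nabla$. A *frame* is an orthonormal pair $(\theta,y)$ in $\mathbf R^n$.

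## 2. THE WEYL CALCULUS AND AVERAGING

For $0<h\le1$, let $\operatorname{Op}(a)=a^w(x,hD)$ be the semiclassical Weyl operator, and put $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. A *bounded symbol* is one whose derivatives of all orders are bounded uniformly in $h$. We use the following facts from [17].

Bounded symbols give uniformly bounded operators, which compose according to the Moyal expansion. In particular, $\frac ih[\operatorname{Op}(a),\operatorname{Op}(b)]=\operatorname{Op}(\{a,b\})+O(h^2)$. If $q$ is a real bounded symbol supported in a fixed compact set, with Hamiltonian field $H_q$, then Egorov's theorem states that for bounded $t$

$$e^{it\operatorname{Op}(q)/h}\operatorname{Op}(a)e^{-it\operatorname{Op}(q)/h}=\operatorname{Op}(a\circ\exp tH_q)+O(h),$$

with a complete expansion whose terms are supported in $\operatorname{supp}(a\circ\exp tH_q)$. Finally, for $p_0=\frac12(|x|^2+|\xi|^2)$ and $P_0=\operatorname{Op}(p_0)$, the formula $\frac ih[P_0,\operatorname{Op}(a)]=\operatorname{Op}(\{p_0,a\})$ is exact.

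A bounded family $v\in L^2$ is *localized* in a compact set if $\operatorname{Op}(a)v=O(h^\infty)$ for all bounded symbols $a$ vanishing on a fixed neighbourhood of that set.

The flow $\phi_t$ of $p_0$ is $2\pi$-periodic, with $x(t)=x\cos t+\xi\sin t$. A function is called *invariant* if $\phi_t$ preserves it. The orbits along which $x(t)\ne0$ fill the open set

$$\Omega=\{(x,\xi):x\wedge\xi\ne0\}.$$

For $a\in C^\infty(\Omega)$, define

$$\overline a=\frac1{2\pi}\int_0^{2\pi}a\circ\phi_t\,dt,\qquad s(a)=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,a\circ\phi_t\,dt,\qquad \mathcal Q(a)=\tfrac12\,\overline{\{s(a),a\}}.$$

Then $\{p_0,s(a)\}=a-\overline a$ and $\overline{s(a)}=0$. If $a$ depends only on $x$, then $\{a\circ\phi_t,a\}=\sin t\;\nabla a(x(t))\cdot\nabla a(x)$, whence

$$\mathcal Q(a)=\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}(t-\pi)\sin t\;\nabla a(x(s+t))\cdot\nabla a(x(s))\,dt\,ds. \tag{4}$$

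If in addition $a$ is odd, then $\nabla a(x(t))$ is $\pi$-periodic, and (4) becomes

$$\mathcal Q(a)=-\frac1{4\pi}\int_{-\pi/2}^{\pi/2}\int_{-\pi/2}^{\pi/2}|\sin(t-s)|\;\nabla a(x(t))\cdot\nabla a(x(s))\,dt\,ds. \tag{5}$$

Call a real symbol *admissible* if it is supported in a fixed compact subset of $\Omega$ and has an expansion $\sum h^{\gamma_i}a_i$ in $C^\infty$, with $0<\gamma_i\nearrow\infty$. The next lemma is a version of Weinstein's averaging method [12]; see also [7].

**Lemma 2.** *Let $w=O(h^\delta)$ be admissible, $0<\delta\le2$, and let $N>0$. There are an invariant admissible symbol $b$ and a unitary operator $\mathcal U$ preserving localization such that*

$$\mathcal U^*(P_0+\operatorname{Op}(w))\,\mathcal U=P_0+\operatorname{Op}(b)+O(h^N),\qquad b=\overline w+\mathcal Q(w)+O(h^{3\delta}).$$

*Proof.* Let $A=P_0+\operatorname{Op}(b+r)$, where $b=O(h^\delta)$ is invariant, $r=O(h^\mu)$ with $\mu\ge\delta$, and both are admissible. Put $S=\operatorname{Op}(s(r))$. By Taylor's formula,

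$$e^{iS/h}Ae^{-iS/h}=\sum_{j<J}\frac1{j!}\Big(\frac ih\operatorname{ad}S\Big)^jA+O(h^{J\mu}),$$

since the norm of the remainder is at most that of the first omitted term. Modulo $O(h^\infty)$, the right-hand side thus has the form $P_0+\operatorname{Op}(b+\overline r+r')$, with $r'=O(h^{\mu+\delta})$ admissible. The same expansion, with $\operatorname{Op}(a)$ in place of $A$, shows that $e^{-iS/h}$ preserves localization.

Start with $b=0$, $r=w$, and repeat finitely many times. In the first step,

$$r'=\tfrac12\{s(w),w+\overline w\}+O(h^{3\delta}).$$

As $\overline{\{s(w),\overline w\}}=\{\overline{s(w)},\overline w\}=0$, the formula for $b$ follows. □

From now on, $h=1/(2\lambda_k)$. After a dilation, $E_k$ is then the eigenspace of $P_0$ with eigenvalue $\frac12$.

**Lemma 3.** *Let $z_0\in\mathbf S^{2n-1}$ have orbit $\Gamma$. There are unit vectors $\psi\in E_k$, localized in $\Gamma$, such that for every invariant bounded symbol $a$,*

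$$\|(\operatorname{Op}(a)-a(z_0))\psi\|=O(h^{1/2}).$$

*Proof.* Unitary changes of $x+i\xi$ are implemented by metaplectic operators commuting with $P_0$. So we may assume that

$$\Gamma=\{p_0=\tfrac12,\ x_j=\xi_j=0\text{ for }j\ge2\}.$$

Let $\psi$ be the Hermite function of index $(k,0,\dots,0)$. It is annihilated by $P_0-\frac12$ and by $\operatorname{Op}(x_j+i\xi_j)$, $j\ge2$, hence is localized in $\Gamma$ by ellipticity. Near $\Gamma$, the function $a-a(z_0)$ is a combination of $p_0-\frac12$ and $x_j,\xi_j$, $j\ge2$, with bounded symbols as coefficients. It remains to note that $x_j\psi$ and $hD_j\psi$ are $O(h^{1/2})$ for $j\ge2$. □

## 3. COUNTING DISTINCT EIGENVALUES

We call a function on $\Omega$ *radial* if it is a function of $p_0$.

**Proposition 4.** *Let $W\in\mathcal A$ and $\alpha=m_0\ge-1$. Let $U$ be the term of degree $2\alpha-2$ in* (2)*, or $U=0$ if there is none. Unless all the functions*

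$$\overline{W_j}\quad(m_j>2\alpha-2),\qquad \overline U+\mathcal Q(W_0) \tag{6}$$

*are radial, there is $\eta>0$ such that $\mathcal N(\lambda)\ge\lambda^{1+\eta}$ for all large $\lambda$.*

*Proof.* The operator $hH$ is unitarily equivalent to $P=P_0+w_h$, where $w_h(x)=hW(x/\sqrt h)$. Away from $x=0$ we have $w_h\sim\sum h^{1-m_j/2}W_j$. Put $\delta=1-\alpha/2$. The functions (6) are homogeneous, and they are the coefficients in the expansion of $\overline{w_h}+\mathcal Q(w_h)$ up to the power $h^{2\delta}$. Let $h^\gamma q$ be the first term which is not radial.

The set $\Omega\cap\mathbf S^{2n-1}$ is connected for $n\ge3$. For $n=2$, its two components are exchanged by $\xi\mapsto-\xi$, which preserves $q$. So there is $z_0\in\Omega\cap\mathbf S^{2n-1}$ where $dq$ and $dp_0$ are independent. Then $H_q(z_0)$ is not tangent to the orbit $\Gamma$ of $z_0$, and we can fix a real invariant $a\in C_c^\infty(\Omega)$ with $\{q,a\}(z_0)\ne0$.

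Apply Lemma 2, with $N=\gamma+2$, to $w=\chi w_h$, where $\chi\in C^\infty_c(\Omega)$ is invariant and equals $1$ near $\Gamma$. On a small invariant neighbourhood $\mathcal O$ of $\Gamma$, we have $\chi=1$ and

$$b=f(p_0)+h^\gamma q_h.$$

Here $f=O(h^\delta)$ in $C_c^\infty(0,\infty)$, while $q_h$ is a real, invariant, compactly supported bounded symbol tending to $q$ in $C^\infty(\mathcal O)$.

The operator $\operatorname{Op}(f(p_0))$ commutes with the irreducible action of the unitary group on $E_k$. It therefore acts there as a scalar $\kappa_h$. Dividing $f(p_0)-f(\frac12)$ by $p_0-\frac12$ gives $\kappa_h=f(\frac12)+O(h^{1+\delta})$.

Let $K=\operatorname{Op}(q_h)$ and $\psi_t=e^{-itK/h}\psi\in E_k$, with $\psi$ from Lemma 3. The symbols $a_t=a\circ\exp tH_{q_h}$ are invariant, so Egorov's theorem and Lemma 3 give

$$(\operatorname{Op}(a)-a_t(z_0))\psi_t=O(h^{1/2}).$$

For $|t|\le t_0$, with $t_0$ and $h$ small, $|a_t(z_0)-a(z_0)|\ge c|t|$. Since $\operatorname{Op}(a)$ is self-adjoint, it follows that

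$$|\langle\psi_t,\psi\rangle|\le Ch^{1/2}/|t|,\qquad 0<|t|\le t_0. \tag{7}$$

We now transfer this to $P$. Decreasing $t_0$, we may assume that $\psi_t$ and $\mathcal U\psi_t$ are localized in a fixed compact subset of $\mathcal O$. Choose $\chi'\in C_c^\infty(\mathcal O)$ equal to $1$ near that subset, and set

$$v_t=\operatorname{Op}(\chi')\,\mathcal U\psi_t=\mathcal U\psi_t+O(h^\infty).$$

We have $|w_h|\le C\langle x\rangle^2$, while the range of $\operatorname{Op}(\chi')$ is $O(h^\infty\langle x\rangle^{-\infty})$ away from the $x$-projection of $\operatorname{supp}\chi'$. Near that projection $w_h$ is a bounded symbol. Hence $(w_h-\operatorname{Op}(w))\operatorname{Op}(\chi')=O(h^\infty)$. For the self-adjoint operator $L=h^{-\gamma}(P-\frac12-\kappa_h)$, we thus get

$$Lv_t=\operatorname{Op}(\chi')\,\mathcal UK\psi_t+O(h^2)=ih\,\partial_tv_t+O(h^2).$$

By Lemma 3 and Duhamel's formula,

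$$(L-q_h(z_0))v_0=O(h^{1/2}),\qquad\langle e^{-itL/h}v_0,v_0\rangle=\langle\psi_t,\psi\rangle+O(h). \tag{8}$$

Consider the spectral measure of $L$ in the state $v_0$. By the first relation in (8), it gives mass at least $\frac12$ to an interval of length $Ch^{1/2}$ about $q_h(z_0)$. By the positivity of the Fejér kernel, (7) and the second relation, each of its atoms is at most

$$\frac1{t_0}\int_{-t_0}^{t_0}|\langle e^{-itL/h}v_0,v_0\rangle|\,dt\le Ch^{1/2}\log\frac1h.$$

Consequently, $H$ has at least $ck^{1/2}/\log k$ distinct eigenvalues in an interval $I_k$ of length $Ck^{1/2-\gamma}$ centred at

$$\nu_k=h^{-1}\big(\tfrac12+b(z_0)\big)+o(1)=\lambda_k+\sum_{0<\gamma_i\le1}c_i\lambda_k^{1-\gamma_i}+o(1).$$

In particular, $\nu_{k+1}-\nu_k\to1$. So for large $\lambda$ the intervals $I_k$, $\lambda/4\le k\le\lambda/2$, lie below $\lambda$, and no point belongs to more than $C(1+\lambda^{1/2-\gamma})$ of them. This yields

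$$\mathcal N(\lambda)\ge c\,\lambda^{1+\min(\gamma,1/2)}/\log\lambda.\qquad\square \tag{9}$$

## 4. HOMOGENEOUS POTENTIALS

We test the functions (6) on the thin ellipses

$$x(t)=\epsilon y\cos t+\theta\sin t=(\epsilon y+\tau\theta)\cos t,\qquad\tau=\tan t,$$

where $(\theta,y)$ is a frame and $\epsilon>0$. All estimates below are uniform in the frame. If $G$ is even and homogeneous of degree $\beta$, then on this orbit

$$\pi\overline G=\int_{\mathbf R}G(\epsilon y+\tau\theta)\langle\tau\rangle^{-\beta-2}\,d\tau. \tag{10}$$

**Lemma 5.** *Let $W_0$ be homogeneous of degree $\alpha\in[-1,2)$, with mean zero on $\mathbf S^{n-1}$ if $\alpha=0$. If $\overline{W_0}$ is radial, then $W_0$ is odd.*

*Proof.* Let $G$ be the even part of $W_0$. By hypothesis, (10) equals $c(1+\epsilon^2)^{\alpha/2}$. If $\alpha=-1$, it also equals $2G(\theta)\log(1/\epsilon)+O(1)$, so $G=0$. If $\alpha>-1$, letting $\epsilon\to0$ shows that $G=c'|x|^\alpha$, which settles the case $\alpha=0$.

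Finally, $|x|^2$ has mean $\frac12$ on every orbit in $\mathbf S^{2n-1}$, but is constant only on the circular ones. For $\alpha\neq0$, the function $t^{\alpha/2}$ is strictly convex or strictly concave, so $c'=0$. □

**Lemma 6.** *Let $\alpha>0$. If an odd function $w\in C^\infty(\mathbf S^{n-1})$ satisfies $|\nabla w|^2=\alpha^2(1-w^2)$, then $\alpha$ is an integer.*

*Proof.* Where $|w|<1$, the function $\alpha^{-1}\arcsin w$ has gradient of length one. Its gradient curves are therefore geodesics, and $w=\sin(\alpha s+\mathrm{const})$ along them until $|w|$ reaches $1$. Let $c(s)$ be the unit speed great circle issuing from a zero of $w$ in the direction $\nabla w$. Then $v(s)=w(c(s))$ equals $\sin\alpha s$ on $[0,\pi/(2\alpha)]$.

Suppose this equality holds on $[0,s_0]$, where $|v(s_0)|=1$. Then $v$ and $\sin\alpha s$ have the same Taylor series at $s_0$, so

$$\frac{v'(s)^2}{\alpha^2(1-v(s)^2)}\to1\qquad\text{as }s\searrow s_0.$$

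The quotient is the squared cosine of the angle between $c'(s)$ and $\nabla w$. Hence the gradient geodesics through $c(s)$, suitably oriented, converge to $c$. Passing to the limit along them extends the equality to $[0,s_0+\pi/\alpha]$. By induction it holds for all $s\ge0$, and so $\sin\alpha s$ is $2\pi$-periodic. □

Two elementary formulas will be needed. For vector-valued functions on $\mathbf R$, set

$$\Lambda(f,g)=\iint|\tau-\sigma|\,f(\tau)\cdot g(\sigma)\,d\tau\,d\sigma,\qquad\text{so that}\quad|\Lambda(f,g)|\le\|\langle\tau\rangle f\|_1\|\langle\tau\rangle g\|_1 .$$

Since $|\tau-\sigma|=|\tau|+|\sigma|-2\min(|\tau|,|\sigma|)\mathbf 1_{\tau\sigma>0}$, we have

$$\Lambda(f,f)=2M_0\cdot M_1-2Z, \tag{11}$$

where

$$M_0=\int f,\qquad M_1=\int|\tau|f,\qquad Z=\int_0^\infty\Big(\Big|\int_t^\infty f\Big|^2+\Big|\int_{-\infty}^{-t}f\Big|^2\Big)dt.$$

Next, let $G$ be even and homogeneous of degree $\beta$, and write $G(\theta\cos\varphi+y\sin\varphi)=\sum_{m\text{ even}}G_me^{im\varphi}$. If $\beta<-1$, the substitution $\tau=\cot\varphi$ gives

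$$\int_{\mathbf R}G(y+\tau\theta)\,d\tau=\sum_mc_m(-\beta-2)\,G_m,\qquad c_m(s)=\int_0^\pi e^{im\varphi}\sin^s\varphi\,d\varphi. \tag{12}$$

For even $m$ and $s>-1$, we have $c_{-m}=c_m$, $c_0>0$ and $(m+2+s)c_{m+2}=(m-s)c_m$. Thus all $c_m(s)$ are positive for $-1<s<0$, and none vanishes unless $s$ is an even integer.

**Proposition 7.** *Let $W_0$ be odd and homogeneous of degree $\alpha\in[-1,2)$, and let $U$ be homogeneous of degree $2\alpha-2$. If $\overline U+\mathcal Q(W_0)$ is radial, then $W_0$ is linear (possibly zero).*

*Proof.* We may take $U$ even. Put $F=\nabla W_0$, which is even and homogeneous of degree $d=\alpha-1$. By (5) and (10), the hypothesis reads

$$4I(\epsilon)-\Phi(\epsilon)=c\,(1+\epsilon^2)^d, \tag{13}$$

with $c$ independent of the frame, where

$$I(\epsilon)=\int U(\epsilon y+\tau\theta)\langle\tau\rangle^{-2d-2}d\tau,\qquad\Phi(\epsilon)=\Lambda(f,f),\qquad f(\tau)=\langle\tau\rangle^{-d-3}F(\epsilon y+\tau\theta).$$

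Denote by $\mathbf E$ the mean over all frames. Applying $\mathbf E$ to $I$ replaces $U$ by $u_0|x|^{2d}$, where $u_0$ is the mean of $U$ on the sphere.

*Case 1: $\alpha=1$.* Here $\mathbf EI$ is constant, hence so is $\mathbf E\Phi$. The integral in (5) gives

$$\Phi(0+)=2\pi|F(\theta)|^2,\qquad\Phi(1)=2\pi\sum_m\frac{|F_m|^2}{1-m^2}.$$

As $\mathbf E|F(\theta)|^2=\mathbf E\sum|F_m|^2$, all $F_m$ with $m\ne0$ vanish. Thus $F$ is constant.

*Case 2: $-1\le\alpha\le0$.* Now $|f|\le C(\epsilon+|\tau|)^d\langle\tau\rangle^{-d-3}$, so

$$|\Phi|\le2\|f\|_1\|\tau f\|_1=O(\epsilon^\alpha\log(1/\epsilon)).$$

On the other hand, $\mathbf EI$ is $u_0$ times a function of exact order $\epsilon^{2\alpha-1}$. Hence $u_0=0$, and $\mathbf E\Phi$ remains bounded as $\epsilon\to0$.

We use (11). If $\alpha>-1$, then $M_1\to\kappa F(\theta)$, where $\kappa=\int|\tau|^\alpha\langle\tau\rangle^{-d-3}d\tau>0$. If $\alpha<0$, then

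$$\epsilon^{-\alpha}M_0\to X:=\int F(y+\tau\theta)\,d\tau.$$

Using (12) and rotating the frame in its own plane, we find

$$\mathbf E\,[X\cdot F(\theta)]=\mathbf E\sum_mc_m(-\alpha-1)|F_m|^2. \tag{14}$$

For $\alpha=0$, we have $M_0=2F(\theta)\log(1/\epsilon)+O(1)$ and $Z=O(1)$. Thus $\Phi/\log(1/\epsilon)\to4\kappa|F(\theta)|^2$, and $F=0$.

For $-1<\alpha<0$, we have $Z\le C+C\int_0^1(\epsilon+t)^{2\alpha}dt=o(\epsilon^\alpha)$. So (14) vanishes. Its coefficients are positive, and again $F=0$.

For $\alpha=-1$,

$$M_0=\epsilon^{-1}X+O(1),\qquad M_1=2F(\theta)\log(1/\epsilon)+O(1),\qquad\epsilon Z\to Z_0,$$

where $Z_0$ is the quantity $Z$ formed with $F(y+\tau\theta)$ in place of $f$. The terms of order $\epsilon^{-1}\log(1/\epsilon)$ show that (14) vanishes. As $c_m(0)=\pi\delta_{m0}$, this means that $X=\pi F_0=0$ for every frame. Then $\epsilon\Phi\to-2Z_0$, whence $Z_0=0$ and $F=0$.

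*Case 3: $0<\alpha<2$, $\alpha\ne1$.* We claim that

$$\Phi(\epsilon)=\begin{cases}\Phi(0)+O(\epsilon^\alpha)&\text{if }\alpha<1,\\ \Phi(0)+a_1\epsilon+a_2\epsilon^2+a_3\epsilon^\alpha+O(\epsilon^{\alpha+1})&\text{if }\alpha>1.\end{cases} \tag{15}$$

For $\alpha<1$, this follows from the bound for $\Lambda$ and

$$|F(\epsilon y+\tau\theta)-F(\tau\theta)|\le C\min(|\tau|^d,\epsilon|\tau|^{d-1}).$$

For $\alpha>1$, write

$$F(\epsilon y+\tau\theta)=F(\tau\theta)+\epsilon\,\partial_yF(\tau\theta)+\epsilon^dG(\tau/\epsilon),$$

where $\partial_y$ is the derivative in the direction $y$, and split $f=f_0+\epsilon f_1+f_2$ accordingly. By Taylor's formula, for all $\tau\ne0$,

$$|G(\tau)|\le C\min(|\tau|^{d-1},|\tau|^{d-2}),\qquad|G(\tau)-\tfrac12\partial_y^2F(\tau\theta)|\le C|\tau|^{d-3}. \tag{16}$$

Since $0<d<1$, the function $G$ is integrable and $\|\langle\tau\rangle f_2\|_1=O(\epsilon^\alpha)$. Hence $\epsilon\Lambda(f_1,f_2)$ and $\Lambda(f_2,f_2)$ are $O(\epsilon^{\alpha+1})$. Furthermore,

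$$\Lambda(f_0,f_2)=\epsilon^d\int F(\theta)\cdot G(\tau/\epsilon)\,\omega(\tau)\,d\tau,\qquad\omega(\tau)=\langle\tau\rangle^{-d-3}\int|\tau-\sigma||\sigma|^d\langle\sigma\rangle^{-d-3}d\sigma.$$

The function $\omega$ is bounded, even and $C^2$. The constant $\omega(0)$ contributes a multiple of $\epsilon^\alpha$. By (16), the difference $\omega-\omega(0)=O(\min(\tau^2,1))$ contributes a multiple of $\epsilon^2$ plus $O(\epsilon^3)$. This proves (15).

Let $J(\epsilon)=I(4\epsilon)-3I(3\epsilon)+3I(2\epsilon)-I(\epsilon)$. By (13) and (15), $J=O(\epsilon^\alpha)$ if $\alpha<1$, and $J=a_4\epsilon^\alpha+O(\epsilon^{\alpha+1})$ if $\alpha>1$. On the other hand, dominated convergence gives

$$\epsilon^{2-2d}I'''(\epsilon)\to Y:=\int\partial_y^3U(y+\tau\theta)\,d\tau,$$

so that $J=\epsilon^{2\alpha-1}(\kappa'Y+o(1))$ with $\kappa'>0$. Now $2\alpha-1<\alpha$ in the first case, and $\alpha<2\alpha-1<\alpha+1$ in the second. In both, $Y=0$.

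Restrict $U$ to a plane through the origin, with Laplacian $\Delta_2$. By homogeneity, $\int\partial_y^3U(py+\tau\theta)\,d\tau=0$ for all $p>0$. Differentiating in $p$, and noting that derivatives in the direction $\theta$ integrate to zero, we get

$$\int\Delta_2^2U(y+\tau\theta)\,d\tau=0$$

for every frame in the plane. As $d$ is not an integer, (12) implies $\Delta_2^2U=0$. But $\Delta_2^2$ multiplies the $m$-th Fourier coefficient of $U$ by $(4d^2-m^2)((2d-2)^2-m^2)$, which is nonzero for even $m$. Hence $U=0$.

Letting $\epsilon\to0$ in (13) now shows that $|F|^2$ is constant on the sphere. For $w=W_0|_{\mathbf S^{n-1}}$, this says that $\alpha^2w^2+|\nabla w|^2$ is constant. By Lemma 6, applied to a multiple of $w$, the constant is zero. □

## 5. SHORT-RANGE POTENTIALS

In this section $W\in S^{-\rho}$, $\rho>1$, and we work with the unscaled operators. Let $\Pi_k$ be the projection onto $E_k$, and put

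$$G_k=\sum_{j\ne k}\frac{\Pi_j}{j-k},\qquad R=\sqrt{2\lambda_k}.$$

Fix $\theta\in\mathbf S^{n-1}$, let $M$ be multiplication by $e^{iR\theta\cdot x}$, and define $T_k=R^{1/2}\Pi_kM$ on the Schwartz space $\mathcal S$.

**Lemma 8.** *For $\sigma>\frac12$ and $k\ge2$,*

$$\|\langle x\rangle^{-\sigma}\Pi_k\|\le Ck^{-1/4},\qquad\|\langle x\rangle^{-\sigma}G_k\langle x\rangle^{-\sigma}\|\le Ck^{-1/2}\log k. \tag{17}$$

*For $\varphi\in\mathcal S$, we have $\|T_k\varphi\|\le C\|\langle x\rangle\varphi\|$ and*

$$\lim_{k\to\infty}\|T_k\varphi\|^2=\frac1{2\pi}\int_{\theta^\perp}\Big|\int\varphi(y+\tau\theta)\,d\tau\Big|^2dy. \tag{18}$$

*Proof.* The normalized Hermite functions on the line satisfy $|h_m(t)|\le Cm^{-1/4}$ for $|t|\le\sqrt m$ [11]. Hence $\|\langle t\rangle^{-\sigma}h_m\|\le Cm^{-1/4}$.

Split $u\in E_k$ orthogonally as $u_1+\dots+u_n$, where $u_j$ involves only Hermite products whose index satisfies $\nu_j\ge k/n$. Since $\nu_j$ is determined by the other indices, these products remain orthogonal after multiplication by $\langle x_j\rangle^{-\sigma}$. This gives the first bound in (17). The second one and the bound for $T_k$ follow from it.

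Next, $M^*(H_0-\lambda_k)M=H_0+R\,\theta\cdot D$, so

$$\|T_k\varphi\|^2=\frac1{2\pi}\int_{-\pi R}^{\pi R}\langle e^{i\tau(\theta\cdot D+H_0/R)}\varphi,\varphi\rangle\,d\tau.$$

By Duhamel's formula, the integrand tends to $\langle\varphi(\cdot+\tau\theta),\varphi\rangle$. Up to a phase, it is the inner product of $\varphi$ with a phase space translate of $e^{i\tau H_0/R}\varphi$ by a vector of length $2R|\sin(\tau/2R)|$. It is therefore $O(\langle\tau\rangle^{-2})$ uniformly in $k$, and (18) follows. □

With $W_e$ the even part of $W$, define

$$g_1(x,\theta)=\frac1\pi\int W_e(x+\tau\theta)\,d\tau,$$

$$g_3(x,\theta)=-\frac1{4\pi}\iint|\tau-\sigma|\,\nabla W(x+\tau\theta)\cdot\nabla W(x+\sigma\theta)\,d\tau\,d\sigma.$$

Both depend only on the line $x+\mathbf R\theta$, and tend to zero as this line recedes to infinity. The X-ray transform governs the Landau Hamiltonian in a similar way [9].

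**Theorem 9.** *Let $N=1$, or let $N=3$ and $W$ be odd. Then for all $x_0$ and $\theta$, the operator $H$ has eigenvalues*

$$\lambda_k+R^{-N}\big(g_N(x_0,\theta)+o(1)\big),\qquad k\to\infty.$$

*Proof.* Write $W(t)=e^{itH_0}We^{-itH_0}$, and set

$$B_1=\frac1\pi\int_{-\pi/2}^{\pi/2}W_e(t)\,dt,\qquad B_3=\frac i{4\pi}\int_{-\pi/2}^{\pi/2}\int_{-\pi/2}^{\pi/2}\operatorname{sgn}(t-s)\,[W(s),W(t)]\,dt\,ds.$$

Conjugation by $e^{i\pi H_0}$ is the reflection $x\mapsto-x$. So $B_1$ is the mean of $W(t)$ over a period, and $B_1=\sum_k\Pi_kW\Pi_k$.

For odd $W$ we have $W(t+\pi)=-W(t)$. Thus $B_3$ is the mean in $s$ of $\frac i4\int_0^\pi[W(s),W(s+t)]\,dt$, and commutes with $H_0$. Moreover,

$$\Pi_k[W(s),W(s+t)]\Pi_k=2i\sum_{j-k\text{ odd}}\sin((j-k)t)\,\Pi_kW\Pi_jW\Pi_k,$$

whence $B_3\Pi_k=-\Pi_kWG_kW\Pi_k$.

Given $u_0\in E_k$, let $u=\sum_{j=0}^N(-G_kW)^ju_0$. Then $\|u\|\ge\|u_0\|$ and

$$(H-\lambda_k)u=\sum_{j<N}\Pi_kW(-G_kW)^ju_0+W(-G_kW)^Nu_0.$$

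By (17) with $\sigma=\rho/2$, the last term is $O(k^{-N/2-1/4}\log^Nk)\|u_0\|$. For odd $W$, the terms $j=0,2$ vanish by parity. In both cases, therefore,

$$(H-\lambda_k)u=B_Nu_0+o(R^{-N})\|u_0\|,\qquad\|u-u_0\|=o(1)\|u_0\|. \tag{19}$$

We next show that for $\varphi\in\mathcal S$,

$$R^NM^*B_NM\varphi\to g_N(\cdot,\theta)\varphi\qquad\text{in }\mathcal S. \tag{20}$$

Put $W_a=W(\cdot+a)$. Since $W(t)=W(x\cos t+D\sin t)$, we have $M^*W(t)M=W_{R\theta\sin t}(t)$. The operators $e^{itH_0}$ form an equicontinuous family on $\mathcal S$. By Peetre's inequality, so do

$$\langle a\rangle^\rho W_a,\qquad\langle a\rangle^{\rho+1}\big(W_a-W_a|_{x=0}\big),\qquad\langle a\rangle^{\rho+1}L_a\qquad(a\in\mathbf R^n),$$

where $L_a=i[H_0,W_a]=\nabla W_a\cdot D-\frac i2\Delta W_a$. For $N=1$, (20) follows by the substitution $t=\tau/R$ and dominated convergence.

For $N=3$, put $a=R\theta\sin s$ and $b=R\theta\sin t$. As $W_a$ and $W_b$ commute,

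$$M^*[W(s),W(t)]M=e^{isH_0}\int_0^{t-s}\big[W_a-W_a|_{x=0},\;e^{irH_0}L_be^{-irH_0}\big]\,dr\;e^{-isH_0}.$$

Substitute $t=\tau/R$, $s=\sigma/R$, multiply by $R$ and apply to $\varphi$. Each Schwartz seminorm of the result is bounded by the integrable function $C|\tau-\sigma|\langle\tau\rangle^{-\rho-1}\langle\sigma\rangle^{-\rho-1}$. Since $[W_a,L_b]=i\nabla W_a\cdot\nabla W_b$, the result converges to

$$i(\tau-\sigma)\,\nabla W_{\sigma\theta}\cdot\nabla W_{\tau\theta}\;\varphi.$$

Dominated convergence again gives (20).

Finally, let $c=g_N(x_0,\theta)$ and $\eta>0$. Choose a nonzero $\varphi\ge0$ in $C_c^\infty$, supported where $|g_N-c|\le\eta$. By (20) and Lemma 8,

$$\lim\|(R^NB_N-c)T_k\varphi\|=\lim\|T_k((g_N-c)\varphi)\|\le\eta\lim\|T_k\varphi\|,$$

and the last limit is positive. Taking $u_0=T_k\varphi$ in (19), we see that for large $k$ the spectrum of $H$ comes within $2\eta R^{-N}$ of $\lambda_k+cR^{-N}$. As $\eta$ is arbitrary, the theorem follows. □

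The second part of the next result is a Euclidean counterpart of the results on odd potentials in [6] and [13].

**Proposition 10.** *Let $n\ge2$. If $g_1\equiv0$, then $W$ is odd. If $g_3\equiv0$, then $W=0$.*

*Proof.* The mean of $g_1(x,\theta)$ over $\theta$ is a nonzero multiple of $|x|^{1-n}*W_e$. This Riesz potential is injective on $L^p$ for $1<p<n$ [10], and $W_e\in L^p$ for $p>n/\rho$. The first assertion follows.

For the second, fix $x$ and put

$$X(\theta)=\int\nabla W(x+\tau\theta)\,d\tau.$$

This map is continuous and even in $\theta$, and $X(\theta)\cdot\theta=0$. If it had no zero, $X/|X|$ would be homotopic to the identity of $\mathbf S^{n-1}$. That is impossible, because an even self-map of the sphere has even degree.

So $X(\theta)=0$ for some $\theta$. For $f(\tau)=\nabla W(x+\tau\theta)$, formula (11) then gives $g_3(x,\theta)=Z/2\pi$. Thus $Z=0$, so $f=0$ and $\nabla W(x)=0$. Since $x$ was arbitrary and $W$ decays, $W=0$. □

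*Proof of Theorem 1.* First let $W\in S^m$, $m<-1$, be nonzero. Take $N=3$ if $W$ is odd and $N=1$ otherwise. By Proposition 10, $g_N\not\equiv0$. As $g_N$ is continuous and tends to zero on distant lines, its range contains an interval. By Theorem 9, the number of distinct eigenvalues of $H$ within distance $\frac12$ of $\lambda_k$ tends to infinity with $k$. This gives (3).

Now let $W\in\mathcal A$ be non-affine. By Taylor's formula, $\mathcal A$ is invariant under translations. If the first nonzero term in (2) is linear, we remove it by completing the square and translating. If the first nonzero term then has degree zero, we subtract a constant to make its spherical mean vanish. These operations do not affect (3), and $W$ remains non-affine.

If no term of degree $\ge-1$ is left, the first part of the proof applies. Otherwise $W_0$ has degree $\alpha\in[-1,2)$ and is not linear. By Lemma 5 and Proposition 7, the functions (6) cannot all be radial, and Proposition 4 gives (3). □

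## 6. CONCLUDING REMARKS

**6.1 Decay of derivatives.** Let $W(x)=q(x_1)$, where $q$ is a nonzero McKean–Trubowitz potential [8]. Then $H$ has the same eigenvalues and multiplicities as $H_0$, although $W$ is bounded together with all its derivatives. So some decay of the derivatives in all directions is necessary in Theorem 1.

**6.2 Size of the splitting.** Suppose that, after the reductions above, $W_0$ has degree $\alpha\ge-1$. Then (9) holds with some $\gamma\ge1-\alpha/2$. In particular, $\mathcal N(\lambda)\ge c\lambda^{3/2}/\log\lambda$ for $\alpha\le1$. For nonzero short-range $W$, Theorem 9 and Proposition 10 show that the $k$-th cluster has width at least $ck^{-3/2}$ for large $k$, and at least $ck^{-1/2}$ unless $W$ is odd.

**6.3 Other potentials.** Homogeneity is used essentially in Section 4. We do not know whether Theorem 1 holds for all $W\in S^m$ with $-1\le m<2$, or what happens when $|x|^2$ is replaced by another homogeneous leading term. Yau's question about metrics on $\mathbf S^2$ is not decided by our arguments.
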